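# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR CHEN'S ESTIMATOR UNDER RISK SET SAMPLING

Claude

*Autonomous unpublished manuscript*

Chen (2004) improved on Thomas' estimator for nested case-control data by pooling the controls drawn at neighboring failure times. This paper gives a short proof that the pooled estimator is asymptotically normal and that its variance is consistently estimated. The estimated weights and kernel averages are all controlled by one inequality, obtained by integration by parts, and the limit law comes from one martingale. The argument also needs weaker assumptions: the tightness condition is dropped, Lipschitz continuity replaces second derivatives, and any bandwidth $n^{-r}$ with $1/4<r<1/2$ is allowed.

**1. Introduction.** In a nested case-control (n-c-c) study, each failure is compared with a few controls drawn from its risk set. The usual estimator of the Cox regression parameter is that of Thomas (1977), whose large sample theory is due to Goldstein and Langholz (1992). Chen (2004) showed that the same data yield an estimator with smaller asymptotic variance away from the null, if controls from nearby risk sets are pooled and suitably weighted. The purpose of this paper is to give a simpler proof of his theorem.

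Other competitors of Thomas' estimator need additional data; see Robins, Rotnitzky and Zhao (1994), Samuelsen (1997) and Chen (2001). Goldstein and Zhang (2009) discuss these improvements and exhibit a highly stratified model in which Thomas' estimator is efficient in the limit. For the pooled estimator we know of no proof other than the original. Its main obstacle is that the kernel averages use future failures, so they are not predictable. Chen (2004) establishes nine uniform bounds, combines a central limit theorem for the cohort with a conditional one for the controls, and treats the estimated weights by reference to an argument of Sasieni (1993a). We use instead an inequality that holds for all integrands at once. It makes predictability of the estimated functions irrelevant and reduces the linearization to a deterministic calculation.

Several ingredients are borrowed. Counting a failure and its controls as one marked event is the device of Borgan, Goldstein and Langholz (1995). Integration by parts is a familiar substitute for predictability, as in Lin, Wei, Yang and Ying (2000); Mammen and Nielsen (2007) give a general treatment of the predictability problem. Squaring an $o(n^{-1/4})$ error and moving the kernel onto a fixed function are standard in semiparametric theory [Newey and McFadden (1994)]. The use of concavity follows Andersen and Gill (1982) and Hjort and Pollard (1993).

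Section 2 sets up the model. Section 3 defines the estimator and states the results, and Section 4 comments on the method. The Appendix contains the proofs, which use no result of Chen (2004).

**2. Sampled risk sets and Thomas' estimator.** The cohort consists of $n$ independent copies of $\{T,C,Z(\cdot)\}$, where the $d$-dimensional covariate process $Z$ is left continuous with right limits. Given $Z$, the life time $T$ is independent of the censoring time $C$ and has hazard $\lambda_0(t)\exp\{\beta'Z(t)\}$. Put $Y=\min(T,C)$, $p(t)=\mathrm{pr}(Y\ge t)$ and $\tau=\sup\{t:p(t)>0\}$. The risk set $R_t=\{i:Y_i\ge t\}$ has size $n_t$.

At each observed failure time, $m\ge1$ controls are drawn at random, without replacement, from the other members of the risk set, independently of earlier draws. Almost surely no other $Y_j$ equals this failure time. A failure with fewer than $m$ available controls is left out. Under condition (iii) below, the probability that there is such a failure tends to 0.

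The data are thus pairs $(t_l,x^{(l)})$, where $t_l$ is a failure time and $x^{(l)}=(x^{(l)}_0,\dots,x^{(l)}_m)$ lists the covariates at that time of the case and its $m$ controls, the case first. For a function $\phi(t,x)$ define

$$Q_n\phi=\frac1n\sum_l\phi(t_l,x^{(l)}),\qquad \bar\phi(t)=p(t)\lambda_0(t)E_t\{e_0\,\phi(t,x)\}.\tag{2.1}$$

Here $e_j=\exp(\beta'x_j)$, and under $E_t$ the variables $x_0,\dots,x_m$ are i.i.d. with the law of $Z(t)$ given $Y\ge t$. We write $z^{\otimes0}=1$, $z^{\otimes1}=z$ and $z^{\otimes2}=zz'$. A dot denotes a derivative, and integrals without limits are over $[0,\tau]$.

Thomas' estimator $\hat\beta_P$ is the zero of $U_P(v)=nQ_n(x_0-\tilde x_v)$, where

$$\tilde x_v=\sum_{j=0}^m x_j\exp(v'x_j)\Big/\sum_{j=0}^m\exp(v'x_j).$$

Let $\eta=x_0-\tilde x_\beta$ and $\Sigma_P=\int\overline{\eta^{\otimes2}}\,dt$. Under conditions (i)–(iv) below, Goldstein and Langholz (1992) proved that $n^{1/2}(\hat\beta_P-\beta)\to N(0,\Sigma_P^{-1})$. Only the rate is needed for our Theorem, and the last remark of the Appendix derives a sufficient rate directly.

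**3. The pooled estimator and its limit distribution.** Let $K$ be an infinitely differentiable, even probability density vanishing outside $(-1,1)$. Put $K_h(u)=K(u/h)/h$ and

$$\mathcal K\phi(t)=\frac1n\sum_lK_h(t-t_l)\,\phi(t_l,x^{(l)}).$$

The population quantities are

$$b(t)=E_te_0,\qquad w(t,z)=\frac{mb(t)}{\exp(\beta'z)+mb(t)},\qquad g(t)=\frac{E_t(w_0e_0x_0)}{E_t(w_0e_0)},$$

where $w_j=w(t,x_j)$. The first two are estimated by

$$\hat b=\frac{\mathcal K\{m^{-1}\sum_{j=1}^m\exp(\hat\beta_P'x_j)\}}{\mathcal K1},\qquad \hat w(t,z)=\frac{m\hat b(t)}{\exp(\hat\beta_P'z)+m\hat b(t)}.\tag{3.1}$$

With $\hat w_j=\hat w(t,x_j)$, define for $k=0,1,2$

$$\hat c_{k,v}=\frac1m\sum_{j=1}^m\hat w_j\,x_j^{\otimes k}\exp(v'x_j),\qquad S_k(\cdot,v)=\mathcal K\hat c_{k,v}.$$

The estimator $\hat\beta$ is the zero of

$$U(v)=nQ_n\left[\hat w_0\left\{x_0-\frac{S_1(t,v)}{S_0(t,v)}\right\}\right].\tag{3.2}$$

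For $h=n^{-1/3}$ and $K=\psi/\int_{-1}^1\psi$, this is the estimating function (3.3) of Chen (2004). His $S_k$ differ from ours by a common constant factor, which cancels. Finally, let

$$\Sigma=\int p\lambda_0\,E_t\{w_0e_0(x_0-g)^{\otimes2}\}\,dt,\tag{3.3}$$

which is his matrix (3.5), and let

$$\xi(t,x)=w_0\{x_0-g(t)\}-\sum_{j=1}^m(1-w_j)\{x_j-g(t)\}.\tag{3.4}$$

We impose the following conditions.

(i) $\sup_{t\le\tau}|Z(t)|\le c$ almost surely, for a constant $c$;

(ii) $\lambda_0$ is positive and Lipschitz on $[0,\tau]$;

(iii) $\tau<\infty$ and $p(\tau)>0$;

(iv) $\Sigma_P$ and $\Sigma$ are positive definite;

(v) for each $\varphi\in C^\infty(\mathbb R^d)$, the function $L\varphi(t)=E[\varphi\{Z(t)\}I(Y\ge t)]$ is Lipschitz on $[0,\tau]$.

THEOREM. *Let conditions* (i)–(v) *hold and let $h=n^{-r}$ with $1/4<r<1/2$. With probability tending to 1, $U$ has exactly one zero $\hat\beta$. Furthermore,*

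$$n^{1/2}(\hat\beta-\beta)\to N(0,\Sigma^{-1})\tag{3.5}$$

*in distribution, and $-\dot U(\hat\beta)/n\to\Sigma$ in probability, where*

$$-\dot U(v)/n=Q_n\left(\hat w_0\left[\frac{S_2(t,v)}{S_0(t,v)}-\left\{\frac{S_1(t,v)}{S_0(t,v)}\right\}^{\otimes2}\right]\right).\tag{3.6}$$

*For every $a<\min\{r,(1-r)/2\}$,*

$$\hat\beta-\beta=\Sigma^{-1}Q_n\xi+O_P(n^{-2a}).\tag{3.7}$$

REMARK. Chen's theorem is the case $r=1/3$ under stronger hypotheses. He requires continuous second derivatives in (ii) and (v). He also requires, as his condition (vi), weak convergence of the empirical processes associated with $L\varphi$. The wider range of bandwidths is asserted without detailed proof in his Section 5.

The function $\xi$ also shortens Chen's comparison of the two estimators.

PROPOSITION. *Under the same conditions,*

$$\Sigma=\Sigma_P+\int\overline{(\xi-\eta)^{\otimes2}}\,dt.$$

*Hence $\Sigma^{-1}\le\Sigma_P^{-1}$, with equality exactly when $\beta=0$.*

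**4. Closing remarks.** The function $\xi$ is a logistic score for telling the case from the controls, with an intercept that depends on time [compare Prentice and Pyke (1979)]. Its mean remains zero when the weights are changed, which is why estimating them has no first-order effect. The smoothing bias is of second order because the kernel is symmetric. Written as a double integral, the bias shows this with no second derivatives and no correction at the endpoints.

The two limits on the bandwidth have separate sources. The bias $h^2$ is negligible when $r>1/4$, and the squared stochastic error, roughly $(nh)^{-1}$, is negligible when $r<1/2$. Since the estimator is unchanged, we refer to Chen (2004) for simulations.

## APPENDIX

**Proofs of the Theorem and the Proposition.** Fix $a$ with $1/4<a<\min\{r,(1-r)/2\}$ and put $\varepsilon=n^{-a}$. For $r=1/3$ one may take $a=0.3$. Then

$$h\le\varepsilon,\qquad \varepsilon^2=o(n^{-1/2}),\qquad n^{-1/2}=o(\varepsilon),$$

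and $nh\varepsilon^2$ is a positive power of $n$. We take $n$ so large that $h\le\tau/2$. Vectors and matrices are treated entry by entry, and $x$ is restricted to $|x_j|\le c$. Bounds written $O(\cdot)$ have nonrandom constants and are uniform in $t$ and $x$.

For a Lipschitz function $F$ on $[0,\tau]$, define

$$\|F\|=\int(|F|+h|\dot F|)\,dt,\qquad F^*(t)=\int K_h(t-u)F(u)\,du,\qquad \kappa=1^*.$$

Note that $1/2\le\kappa\le1$, that $h\dot\kappa=O(1)$, and that $\kappa=1$ on $[h,\tau-h]$. For fixed $F$, writing $F(u)=F(t)+O(h)$ under the integral gives

$$F^*=\kappa F+O(h),\qquad h\frac{d}{dt}F^*=h\dot\kappa F+O(h),\qquad\text{and hence}\quad\|F^*-F\|=O(h).\tag{A.1}$$

LEMMA. *Let $\phi(t,x)$ be a fixed bounded measurable function.*

1. *There are a martingale $M_\phi$ and a process $D_\phi$ such that*

$$\sum_{t_l\le t}\phi(t_l,x^{(l)})=M_\phi(t)+\int_0^tD_\phi\,du,\qquad \sup_tE|D_\phi(t)/n-\bar\phi(t)|^2=O(1/n).\tag{A.2}$$

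*The predictable variation of $M_\phi$ is $\int_0^tD_{\phi^{\otimes2}}\,du$.*

2. *There is a constant $A$ such that, with probability tending to 1,*

$$\left|Q_n(F\hat\phi)-\int F\bar\phi\,dt\right|\le A\,(\varepsilon+\sup|\hat\phi-\phi|)\,\|F\|\tag{A.3}$$

*simultaneously for all Lipschitz $F(t)$ and all $\hat\phi(t,x)$. In particular, both may depend on the data.*

3. *Suppose that (A.3) holds for $\phi_0$ and $\phi_1$, that $\hat\phi_k=\phi_k+O(\varepsilon)$, that the $\bar\phi_k$ are Lipschitz, and that $\bar\phi_0$ is scalar and positive. Then $\mathcal K\hat\phi_k=\kappa\bar\phi_k+O(\varepsilon)$, and the ratio $G=\mathcal K\hat\phi_1/\mathcal K\hat\phi_0$ satisfies*

$$\sup|G-\bar\phi_1/\bar\phi_0|+\|G-\bar\phi_1/\bar\phi_0\|=O(\varepsilon).\tag{A.4}$$

PROOF. 1. Use the filtration generated by all covariate paths and censoring times, together with the failures and draws up to time $t$. A subject $i\in R_t$ fails with intensity $\lambda_0(t)\exp\{\beta'Z_i(t)\}$, and all lists of $m$ other members of $R_t$ are then equally likely to be drawn. This gives the decomposition and the predictable variation, with

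$$D_\phi(t)=n_t\lambda_0(t)V(t).\tag{A.5}$$

Here $V(t)$ is the average of $e_0\phi(t,x)$ over $x=(Z_{i_0}(t),\dots,Z_{i_m}(t))$, as $(i_0,\dots,i_m)$ runs through the lists of distinct members of $R_t$. We set $V(t)=0$ if $n_t\le m$.

Given $R_t$, the $Z_i(t)$ with $i\in R_t$ are i.i.d. For $n_t>m$, therefore, $V(t)$ has conditional mean $E_t(e_0\phi)$. Its conditional variance is $O(1/n_t)$, since only a fraction $O(1/n_t)$ of the pairs of lists overlap. As $n_t$ is binomial with mean $np(t)$, the bound in (A.2) follows.

2. Let $\nu(t)=M_\phi(t)/n+\int_0^t(D_\phi/n-\bar\phi)\,du$, so that $Q_n(F\phi)-\int F\bar\phi\,dt=\int F\,d\nu$. Divide $(0,\tau]$ into equal cells $J=(u_1,u_2]$ of length between $h/2$ and $h$. We claim that, with probability tending to 1,

$$\sup_{t\in J}|\nu(t)-\nu(u_1)|\le h\varepsilon/2\qquad\text{for every cell }J.\tag{A.6}$$

By the Cauchy–Schwarz inequality and (A.2), the integral part of $\nu$ contributes at most

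$$\left\{h\int|D_\phi/n-\bar\phi|^2\,dt\right\}^{1/2}=O_P\{(h/n)^{1/2}\}=o_P(h\varepsilon),$$

uniformly over the cells. For the martingale part, use the Burkholder–Davis–Gundy inequality: $E\sup|M|^{2q}\le A_qE[M]^q$ for $q\ge1$ and any martingale $M$ starting at 0 with quadratic variation $[M]$ [Dellacherie and Meyer (1982), Chapter VII]. The quadratic variation of $M_\phi$ over $J$ is at most a constant times the number of failures in $J$, which is binomial with mean $O(nh)$. Hence

$$E\sup_{t\in J}|M_\phi(t)-M_\phi(u_1)|^{2q}=O\{(nh)^q\}.$$

By Markov's inequality, the probability that this supremum exceeds $nh\varepsilon/4$ in some cell is $O\{h^{-1}(nh\varepsilon^2)^{-q}\}$. This tends to 0 for a large enough fixed $q$, which proves (A.6).

Now integrate by parts on a cell:

$$\int_JF\,d\nu=F(u_2)\{\nu(u_2)-\nu(u_1)\}-\int_J\{\nu(t)-\nu(u_1)\}\dot F(t)\,dt.$$

Since $|F(u_2)|\le(2/h)\int_J|F|+\int_J|\dot F|$, (A.6) bounds the right side in absolute value by $\varepsilon\int_J(|F|+h|\dot F|)$. Summing over the cells gives (A.3) for $\hat\phi=\phi$. The same bound, applied to the constant function 1 and to $|F|$, gives $Q_n|F|=O(\|F\|)$. The general case then follows from $|Q_n\{F(\hat\phi-\phi)\}|\le\sup|\hat\phi-\phi|\,Q_n|F|$.

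3. The functions $K_h(t-\cdot)$ and $h\dot K_h(t-\cdot)$ have norm $\|\cdot\|$ of order $O(1)$. Taking them as $F$ in (A.3), and using (A.1), we get

$$\mathcal K\hat\phi_k=\kappa\bar\phi_k+O(\varepsilon),\qquad h\frac d{dt}\mathcal K\hat\phi_k=h\dot\kappa\bar\phi_k+O(\varepsilon).$$

Thus $G=\bar\phi_1/\bar\phi_0+O(\varepsilon)$. By the quotient rule,

$$h\dot G=\frac{h\dot\kappa(\bar\phi_1-G\bar\phi_0)+O(\varepsilon)}{\mathcal K\hat\phi_0}=O(\varepsilon).$$

Since $\bar\phi_1/\bar\phi_0$ is Lipschitz and $h\le\varepsilon$, (A.4) follows. $\square$

PROOF OF THE THEOREM. Let $c_k=m^{-1}\sum_{j=1}^mw_jx_j^{\otimes k}e_j$ and $s_k=\bar c_k=p\lambda_0b\,E_t(w_0e_0x_0^{\otimes k})$. Directly from the definitions,

$$g=s_1/s_0,\qquad \overline{w_0}=s_0/b,\qquad \Sigma=\int(s_2/s_0-g^{\otimes2})\,\overline{w_0}\,dt.\tag{A.7}$$

By (i)–(iii), the functions $p$, $b$ and $s_0$ are bounded away from 0, and by (v), $p$ and $b$ are Lipschitz.

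The $s_k$, and hence $g$, are Lipschitz too. Indeed, $s_k(t)=\lambda_0(t)b(t)L\varphi_{b(t)}(t)$, where $\varphi_\theta(z)=m\theta z^{\otimes k}e^{\beta'z}/(e^{\beta'z}+m\theta)$ is smooth in $\theta>0$ and $z$. It therefore suffices that the $L\varphi_\theta$ share a Lipschitz constant as $\theta$ runs through the range of $b$. The difference quotients $\varphi\mapsto\{L\varphi(t)-L\varphi(u)\}/(t-u)$ are continuous linear functionals on the Fréchet space $C^\infty(\mathbb R^d)$, and they are pointwise bounded by (v). By the Banach–Steinhaus theorem such a family is uniformly bounded on every bounded set [Rudin (1991), Theorems 2.4 and 2.6], in particular on $\{\varphi_\theta\}$.

From now on, $O(\cdot)$ bounds refer to the event on which $|\hat\beta_P-\beta|\le\varepsilon$ and (A.3) holds for the finitely many fixed functions $\phi$ used below. The probability of this event tends to 1.

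Apply part 3 of the Lemma to $\phi_0=1$ and $\phi_1=m^{-1}\sum_{j=1}^me_j$, for which $\bar\phi_0=p\lambda_0b$ and $\bar\phi_1=p\lambda_0b^2$. This gives

$$\sup|\hat b-b|+\|\hat b-b\|=O(\varepsilon).\tag{A.8}$$

Consequently $\hat w=w+O(\varepsilon)$, and $\hat c_{k,v}=c_k+O(\varepsilon)$ uniformly for $|v-\beta|\le\varepsilon$. Write $\hat c_k=\hat c_{k,\beta}$, $S_k=S_k(\cdot,\beta)$ and $\hat g=S_1/S_0$. A second application of part 3 gives, uniformly for such $v$,

$$S_k(\cdot,v)=\kappa s_k+O(\varepsilon),\qquad \sup|\hat g-g|+\|\hat g-g\|=O(\varepsilon).\tag{A.9}$$

For any weight function $\omega(t,z)$, define

$$\xi_\omega=\omega(t,x_0)(x_0-g)-\frac1{mb}\sum_{j=1}^m\omega(t,x_j)e_j(x_j-g).$$

Then $\xi_\omega$ is linear in $\omega$, and $\xi_w=\xi$ because $w_je_j=mb(1-w_j)$. Also, since $E_te_0=b$,

$$\overline{\xi_\omega}=0\qquad\text{for every bounded }\omega.\tag{A.10}$$

*Step* 1 [To show $U(\beta)/n=Q_n\xi_{\hat w}+O(\varepsilon^2)$]. We have $U(\beta)/n=Q_n\{\hat w_0(x_0-g)\}-Q_n\{(\hat g-g)\hat w_0\}$. The second term is

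$$\begin{aligned}
Q_n\{(\hat g-g)\hat w_0\}&=\int(\hat g-g)\frac{s_0}b\,dt+O(\varepsilon^2)\\
&=\int\frac{S_1-gS_0}b\,dt+O(\varepsilon^2)\\
&=Q_n\{(1/b)^*\hat c_1-(g/b)^*\hat c_0\}+O(\varepsilon^2)\\
&=Q_n\{(\hat c_1-g\hat c_0)/b\}+B+O(\varepsilon^2),
\end{aligned}$$

where

$$B=\int\big[\{(1/b)^*-1/b\}s_1-\{(g/b)^*-g/b\}s_0\big]\,dt.$$

The first line is (A.3) with $F=\hat g-g$. The second replaces $s_0$ by $S_0$, at a cost $O(\varepsilon)\int|S_0-s_0|\,dt=O(\varepsilon^2)$, by (A.9) and $\int(1-\kappa)\,dt=O(h)$. The third interchanges the integral with the sum defining $S_k$. The fourth is (A.3) with $F=(1/b)^*-1/b$ and $F=(g/b)^*-g/b$, whose norms are $O(h)$ by (A.1).

To bound $B$, substitute $s_1=gs_0$, then exchange $t$ and $u$ and average the two expressions:

$$\begin{aligned}
B&=\iint K_h(t-u)\frac{s_0(t)}{b(u)}\{g(t)-g(u)\}\,du\,dt\\
&=\frac12\iint K_h(t-u)\left\{\frac{s_0(t)}{b(u)}-\frac{s_0(u)}{b(t)}\right\}\{g(t)-g(u)\}\,du\,dt.
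\end{aligned}$$

Both factors in braces are $O(h)$ where the kernel is nonzero, so $B=O(h^2)$. Finally, $\hat w_0(x_0-g)-(\hat c_1-g\hat c_0)/b=\xi_{\hat w}$.

*Step* 2 [To show $Q_n\xi_{\hat w}=Q_n\xi+O(\varepsilon^2)$]. Taylor expansion of $\hat w$ in $(\hat b,\hat\beta_P)$ gives

$$\hat w-w=\sum_{i=0}^dF_i(t)\,\omega_i(t,z)+O(\varepsilon^2).$$

Here $F_0=\hat b-b$, the constants $F_1,\dots,F_d$ are the coordinates of $\hat\beta_P-\beta$, and the $\omega_i$ are the partial derivatives at $(b(t),\beta)$, which are fixed bounded functions. Each $\|F_i\|$ is $O(\varepsilon)$. By (A.3), (A.10) and $Q_n1\le1$,

$$Q_n\xi_{\hat w}-Q_n\xi=\sum_{i=0}^dQ_n(F_i\xi_{\omega_i})+O(\varepsilon^2)=O(\varepsilon^2).$$

*Step* 3 [To show $n^{1/2}Q_n\xi\to N(0,\Sigma)$]. By (A.2), $nQ_n\xi=M_\xi(\tau)+\int D_\xi\,dt$. For $i\in R_t$, put

$$\alpha_i=1-\frac{\exp\{\beta'Z_i(t)\}}{b(t)},\qquad \zeta_i=w\{t,Z_i(t)\}\exp\{\beta'Z_i(t)\}\{Z_i(t)-g(t)\}.$$

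Evaluating the average in (A.5) with $\phi=\xi_w$ gives, for $n_t>m$,

$$D_\xi(t)=\frac{\lambda_0(t)}{n_t-1}\sum_{i,j\in R_t,\ i\ne j}\alpha_i\zeta_j.$$

Given $R_t$, the pairs $(\alpha_i,\zeta_i)$ are independent and bounded, and they have mean zero by the definitions of $b$ and $g$. Terms with different sets $\{i,j\}$ are therefore orthogonal. Hence $E|D_\xi(t)|^2=O(1)$ and $\int D_\xi\,dt=O_P(1)$.

The martingale $n^{-1/2}M_\xi$ has jumps of size $O(n^{-1/2})$. By part 1 of the Lemma, its predictable variation at each $t$ converges in probability to the nonrandom continuous function $\int_0^t\overline{\xi^{\otimes2}}\,du$. These two properties imply convergence to a Gaussian martingale with that variance, by Rebolledo's theorem [Andersen and Gill (1982), Appendix I].

It remains to identify the variance. Under $E_t$ the $m$ control terms in (3.4) are centered and are independent of each other and of $x_0$. Using $mb(1-w_0)=w_0e_0$ once more,

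$$E_t(e_0\xi^{\otimes2})=E_t\big[\{e_0w_0^2+mb(1-w_0)^2\}(x_0-g)^{\otimes2}\big]=E_t\{w_0e_0(x_0-g)^{\otimes2}\}.$$

Thus $\int\overline{\xi^{\otimes2}}\,dt=\Sigma$.

*Step* 4 [To show the assertions on $\hat\beta$]. Differentiating (3.2) gives (3.6). For $|v-\beta|\le\varepsilon$, (A.9) shows that the square bracket in (3.6) equals $s_2/s_0-g^{\otimes2}+O(\varepsilon)$. Hence (A.3) with $F=1$, together with (A.7), gives

$$-\dot U(v)/n=\Sigma+O(\varepsilon)\qquad\text{uniformly for }|v-\beta|\le\varepsilon.\tag{A.11}$$

Integrating along the segment from $\beta$ to $v$ and using Steps 1 and 2, we obtain on the same ball

$$U(v)/n=Q_n\xi-\Sigma(v-\beta)+O(\varepsilon^2).\tag{A.12}$$

By Step 3, $Q_n\xi=o_P(\varepsilon)$. Since $\Sigma$ is positive definite, with probability tending to 1 we have $(v-\beta)'U(v)<0$ on the whole sphere $|v-\beta|=\varepsilon$.

Now $U$ is the gradient of the concave function $nQ_n[\hat w_0\{v'x_0-\log S_0(t,v)\}]$. The maximum of this function over the ball is therefore attained at an interior point $\hat\beta$, where $U(\hat\beta)=0$. By concavity the zeros of $U$ form a convex set, and by (A.11) the zero $\hat\beta$ is isolated. So it is the only zero in $\mathbb R^d$.

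Putting $v=\hat\beta$ in (A.12) yields (3.7). Since $\varepsilon^2=o(n^{-1/2})$, Step 3 then yields (3.5). Putting $v=\hat\beta$ in (A.11) shows that $-\dot U(\hat\beta)/n\to\Sigma$ in probability. $\square$

PROOF OF THE PROPOSITION. This is Chen's Cauchy–Schwarz argument, rearranged as an orthogonal decomposition. If $H(t,x)$ is bounded and symmetric in $x_0,\dots,x_m$, exchangeability gives

$$E_t(e_0\eta H')=\frac1{m+1}E_t\left\{\sum_{j=0}^me_j(x_j-\tilde x_\beta)H'\right\}=0.\tag{A.13}$$

The difference $\xi-\eta=\tilde x_\beta-g-\sum_{j=0}^m(1-w_j)(x_j-g)$ is such a function. Expanding $\xi^{\otimes2}=\{\eta+(\xi-\eta)\}^{\otimes2}$ and using $\int\overline{\xi^{\otimes2}}\,dt=\Sigma$ proves the identity. If $\beta=0$, then $1-w_j=1/(m+1)$ and $\xi=\eta$.

Conversely, suppose $\Sigma=\Sigma_P$. For almost every $t$ we have $\xi=\eta$ almost surely under $E_t$. By continuity, equality holds at $x=(z,\dots,z)$ for each $z$ in the support of $x_0$. There it reads

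$$\{b(t)-\exp(\beta'z)\}\{z-g(t)\}=0.$$

So $\exp(\beta'z)$ equals its mean $b(t)$ at all points of the support but at most one, and hence almost surely. Then $\beta'\eta=0$ almost surely, so $\beta'\Sigma_P\beta=0$, and $\beta=0$ by (iv). $\square$

REMARK. The only property of Thomas' estimator used above is that $|\hat\beta_P-\beta|\le\varepsilon$ with probability tending to 1. This also follows from the Lemma. By (A.13) with $H=1$ we have $\bar\eta=0$, so (A.2) gives $U_P(\beta)=O_P(n^{1/2})$. For $|v-\beta|\le\varepsilon$ we have $-\dot U_P(v)/n=Q_n\gamma+O(\varepsilon)$, where

$$\gamma=\sum_{j=0}^me_j(x_j-\tilde x_\beta)^{\otimes2}\Big/\sum_{j=0}^me_j.$$

Exchangeability gives $\bar\gamma=\overline{\eta^{\otimes2}}$, so $Q_n\gamma=\Sigma_P+O(\varepsilon)$ by (A.3). As $U_P$ is the gradient of a concave function, the argument of Step 4 places its unique zero within $\varepsilon$ of $\beta$, with probability tending to 1.
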